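\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\ns}{\,\mathrm{ns}}
\newcommand{\us}{\,\mu\mathrm{s}}
\newcommand{\g}{\lvert g\rangle}
\newcommand{\e}{\lvert e\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\efl}{\varepsilon_{\mathrm{th}}}
\newcommand{\qd}{q_\downarrow}
\newcommand{\qu}{q_\uparrow}
\newcommand{\Ld}{L_\downarrow}
\newcommand{\Lu}{L_\uparrow}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Optimal Signal Processing for Qubit Initialization\\ in a Feedback Loop with Latency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurement-based feedback initializes a qubit on demand, with an error set by readout noise and by relaxation during the latency of the loop. Current reset protocols wait for each conditional pulse before they measure again. We analyze a multiplier-free controller that keeps measuring while its pulses are in flight, and prove matching bounds for all competing controllers. For Gaussian readout noise we obtain, to leading order, the optimal rate at which the error can fall with time. This rate is up to $1.96$ times that of any protocol built from equal measure-and-wait rounds, including Bayesian and neural-network protocols. For ideal readout the controller is exactly optimal among $\pi$-pulse controllers at every deadline. If the latency is a small fraction $r$ of the qubit lifetime, the smallest error after $k$ latencies at zero temperature, allowing arbitrary rotations and fast readout, is asymptotically $r^k/(4\,k!)$ for a lifetime-limited qubit, compared with $r^k/2$ for repeated reset. All results are analytical.
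\end{abstract}

\maketitle

\section{Introduction}

Quantum processors depend on classical electronics that measure qubits and act on the results in real time~\cite{Wiseman}. Such loops have stabilized photon-number states~\cite{Sayrin}, completed deterministic teleportation~\cite{Steffen} and reset superconducting qubits to their ground state~\cite{Riste}. Reset is the simplest of these tasks and a standard benchmark for feedback hardware.

Salath\'e \emph{et al.}~\cite{Salathe} built a signal processor on a field programmable gate array (FPGA) that produces a feedback trigger in $110\ns$, giving a total loop latency of $\tau=352\ns$. Their reset left an error of $13\%$, mostly because the qubit, with lifetime $T_1\approx1.4\us$, decayed while the pulse was on its way. They concluded that smaller errors require a smaller ratio $r=\tau/T_1$.

Processing latencies have since dropped to $10\ns$~\cite{Tholen}, but converters and cables keep typical loop latencies at a few hundred nanoseconds. Further progress has come from better decision rules. Repeating the reset suppresses the decay error~\cite{Riste}, and several readouts can be combined before one pulse~\cite{Kobayashi}. Information can also be carried from round to round, by a neural network~\cite{Reuer} or by the Bayesian adaptive threshold recently demonstrated by Cao \emph{et al.}~\cite{Cao}. All these protocols are sequential: readout pauses until the conditional pulse has arrived. A readout, however, can take as little as $50\ns$~\cite{Walter}, so several would fit into the pause.

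Measuring during a delay is an old idea in control~\cite{Smith}. In the quantum setting, Amini \emph{et al.}~\cite{Amini} proved almost sure convergence of the predictive filter used in Ref.~\cite{Sayrin}, and the effect of delay has been calculated for several specific feedback laws~\cite{Patti,Kiran,Rosal}. For repeated readout without relaxation or feedback, the error exponent is the Chernoff information~\cite{DAnjou}. To our knowledge, the smallest reset error compatible with a given latency has not been determined.

In this paper we determine it, to leading order in the exponent for noisy readout and exactly for ideal readout with $\pi$ pulses. We also show that sequential protocols fall short of it, however they process their data. We do not shorten the electronic latency and report no experiment or simulation. What we improve is the error that a given latency causes.

We define the loop in Sec.~\ref{sec:loop} and the controller in Sec.~\ref{sec:dsp}. In Sec.~\ref{sec:results} we state its performance and the limits on all other controllers. The appendices contain the proofs.

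\section{Model of the feedback loop}\label{sec:loop}

\subsection{Qubit and detection scheme}

We consider a two-level system with relaxation rate $\Gamma=1/T_1$ and thermal excited-state population $P<1/2$, and write $m=1-2P$. Time is divided into slots $n=0,1,\dots$ of length $\Delta$. A slot consists of an optional $\pi$ pulse, a quantum nondemolition readout and free relaxation, in this order. Pulses are perfect, and pulses and readouts are treated as instantaneous.

Let $z_n=+1$ or $-1$ if the qubit is in $\g$ or $\e$ at readout $n$. The integrated in-phase signal is
\begin{equation}
I_n=4c\,z_n+\sqrt{8c}\;\nu_n ,
\end{equation}
with independent standard normal variables $\nu_n$. In these units $I_n$ is the log-likelihood ratio of the two states, and $c$ is the Chernoff information per readout. Without relaxation, $d$ readouts identify the state with error
\begin{equation}
E_d=\Phi\bigl(-\sqrt{2cd}\bigr)\le\tfrac12e^{-cd},
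\end{equation}
where $\Phi$ is the normal distribution function.

Relaxation during one slot is equivalent to a \emph{refresh} with probability $a=1-e^{-\Gamma\Delta}$, which replaces the state by an independent thermal one. The decay and excitation probabilities are
\begin{equation}
\qd=(1-P)a\equiv e^{-\Ld},\qquad \qu=Pa\equiv e^{-\Lu}.
\end{equation}
We call either transition a \emph{jump}.

\subsection{Actuator and latency}

As in Ref.~\cite{Salathe}, the latency runs from the start of a readout to the end of the pulse it triggers. We take $\tau=D\Delta$ with integer $D\ge1$. A \emph{controller} is any rule, possibly randomized, that decides on the pulse in slot $n$ from $I_0,\dots,I_{n-D}$. Its error at the deadline $N\Delta$ is
\begin{equation}
\eps_N=\Prob[z_N=-1].
\end{equation}
Unless stated otherwise, the input is maximally mixed. This also covers the worst-case input, because a random initial $\pi$ pulse gives every input the same populations.

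A \emph{sequential} controller works in rounds whose lengths are fixed in advance. A round consists of $n\ge1$ consecutive readouts and $D-1$ slots without readout. The conditional pulse then arrives and the next round may begin. Pulses occur only between rounds, but each may depend arbitrarily on all earlier data. This class contains the decision rules of Refs.~\cite{Salathe,Riste,Kobayashi,Reuer,Cao} when they are run on a two-level system up to a deadline. Terminating early amounts to issuing no further pulses.

\section{Pipelined signal processing}\label{sec:dsp}

\subsection{Accumulator and trigger generation}

The pipelined controller stores one number $A$, initially zero, and a shift register of the pulses in flight. In slot $n$ it performs three steps.
\begin{enumerate}
\item If a pulse reaches the qubit in this slot, replace $A$ by $-A$.
\item Add $I_n$ to $A$. If this changes the sign of $A$, with $\sgn0=+1$, trigger a pulse for slot $n+D$.
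\item Clip $A$ to the interval $[-\Ld,\Lu]$.
\end{enumerate}
The first step is Pauli-frame bookkeeping~\cite{Knill}. Clipped or logarithmic approximations of a Bayesian filter are known from change detection and two-state filtering~\cite{Page,Khasminskii} and from continuous error correction~\cite{Convy}. Triggering on a \emph{change} of sign prevents an excited qubit that is seen in several readouts from being corrected several times.

\subsection{State discrimination}

Step 2 compares $I_n$ with the threshold $-A$, which is known before the readout ends. The circuit of Ref.~\cite{Salathe} already subtracts an offset from the filtered signal and passes the sign bit through a lookup table. It therefore suffices to load that offset and table from the accumulator between readouts. No arithmetic is added between the digitizer and the trigger output. No multiplier is needed either, since the scale of $I_n$ can be absorbed into the clipping levels.

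For ideal readout with outcomes $x_n=0$ for $\g$ and $x_n=1$ for $\e$, the rule becomes
\begin{equation}\label{eq:xor}
b_{n+D}=x_n\oplus x_{n-1}\oplus b_n .
\end{equation}
Here $b_n=1$ marks a pulse in slot $n$, and $x_{-1}=b_0=\dots=b_{D-1}=0$. For $D=1$ this is ordinary repeated reset.

\section{Qubit state initialization}\label{sec:results}

\subsection{Optimal rate with noisy readout}

We define
\begin{gather}
\rho=\min\Bigl\{\frac12,\frac{\Ld}{4cD}\Bigr\},\qquad
\lambda=4c\rho(1-\rho),\label{eq:lambda}\\
\efl=\qu\Bigl(D+\frac{\Lu+2}{2c}\Bigr),\qquad
\delta=\frac{\ln4D}{D}+\Gamma\Delta,
\end{gather}
with $\efl=0$ if $P=0$. The \emph{rate} of a family of controllers, one for each deadline, is $\limsup_N(-\ln\eps_N)/N$ at $P=0$. The constants in $O(\delta)$ below depend only on $c$.

\begin{theorem}\label{th:rate}
(a) For every input and all $N\ge D$, the pipelined controller satisfies
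\begin{equation}\label{eq:upper}
\eps_N\le\exp\Bigl[-\Bigl(\lambda-\frac{\ln4D}{D}\Bigr)(N-D+1)\Bigr]+2\efl .
\end{equation}
(b) Every family of controllers has rate at most $\lambda+O(\delta)$.
\end{theorem}

Thus $\lambda$ is the optimal rate in the limit of large $D$ at fixed $c$ and $\Ld/D$. Equation~(\ref{eq:lambda}) has two regimes. For $D\le\Ld/(2c)$ the rate equals $c$, the rate at which a qubit that does not relax can be identified. A shorter latency then shifts the error curve but does not make it steeper. For larger $D$, decay during the latency lowers the rate to $(1-\rho)\Ld/D$.

\subsection{Comparison with sequential protocols}

\begin{theorem}\label{th:seq}
Sequential controllers have rate at most
\begin{equation}\label{eq:seq}
\Bigl(\frac1c+\frac D{\Ld}\Bigr)^{-1}+O(\delta).
\end{equation}
If $\rho=1/3$ and all rounds have equal length, their rate is at most $2c/(3+\sqrt2)+O(\delta)$.
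\end{theorem}

The leading term of Eq.~(\ref{eq:seq}) is always smaller than $\lambda$. The ratio of $\lambda$ to this term is $(1-\rho)(1+4\rho)$ for $\rho<1/2$, with maximum $25/16$, and $1+cD/\Ld$ otherwise. Against equal rounds at $\rho=1/3$, where $\lambda=8c/9$, the ratio is $4(3+\sqrt2)/9>1.96$. In this limit pipelining nearly squares the error reached in a given time.

The correction $\delta$ is not small for small $D$. For such cases we use the recursion from which Eq.~(\ref{eq:upper}) follows,
\begin{multline}\label{eq:rec}
\eps_N\le E_{N-D+1}+\efl\\
+\sum_{j=0}^{N-1}\eps_j\,K_{N-D-j}(\qd),\qquad N\ge D .
\end{multline}
Here $K_d(q)=q$ for $d\le0$. For $d\ge1$ and $L=-\ln q$,
\begin{equation}\label{eq:K}
K_d(q)=q\,\Phi\Bigl(\frac{L-4cd}{\sqrt{8cd}}\Bigr)+\Phi\Bigl(-\frac{L+4cd}{\sqrt{8cd}}\Bigr).
\end{equation}

As an example, take $D=4$, $c=2$, $\qd=10^{-3}$ and $\qu=10^{-5}$. For $\Delta=100\ns$ this means $\tau=400\ns$, $T_1\approx100\us$, $P\approx1\%$ and a single-readout error of $2.3\%$. At a deadline of $800\ns$ we find (App.~\ref{app:example})
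\begin{equation}\label{eq:example}
\eps_8^{\text{pipelined}}<4.1\times10^{-4},\quad
\eps_8^{\text{sequential}}>1.9\times10^{-3}.
\end{equation}
The second bound holds for every sequential controller, so the gain exceeds a factor of four.

\subsection{Exact optimality with ideal readout}

\begin{theorem}\label{th:exact}
Let $r\le\ln(1+1/m)$, which holds whenever $\tau\le T_1\ln2$. For every deadline $N\ge D$, the rule~(\ref{eq:xor}) minimizes $\eps_N$ among all controllers with ideal readout.
\end{theorem}

The condition is sharp. At $N=D$ the rule gives $\Ex[z_N]=e^{-r}$, whereas doing nothing gives $m(1-e^{-r})$.

\subsection{Arbitrary rotations and measurements}

We now allow coherent control, for a qubit with transverse relaxation time $T_2\le2T_1$. A \emph{general controller} may apply arbitrary unital channels, that is, channels that preserve the maximally mixed state, at finitely many prescribed times. At the times $n\Delta$ it may perform any measurement whose outcome-averaged map is unital. Its choice at time $t$ may depend on all outcomes obtained up to $t-\tau$. This includes all rotations and all weak or projective measurements along adaptively chosen axes. It excludes engineered dissipation.

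Let $\theta=\min\{1,T_1/T_2\}$, and define $S_n(\gamma)$ for $n\ge D$ by
\begin{equation}\label{eq:S}
S_n=\gamma\sum_{j=n-D}^{n-1}s_j,\qquad
s_j=\begin{cases}\theta/2,&j<D,\\ P+S_j,&j\ge D.\end{cases}
\end{equation}

\begin{theorem}\label{th:quantum}
Suppose that $\kappa=1-4P-12r>0$. The infimum $\eps_N^*$ of the error over all general controllers obeys
\begin{equation}\label{eq:sandwich}
\kappa\,S_N(\kappa r/D)\le\eps_N^*\le S_N(r/D),\qquad N\ge D .
\end{equation}
The upper bound is met by the rule~(\ref{eq:xor}) if, when $T_2>T_1$, the qubit is rotated to the equator between readouts during the first $D$ slots. For $\pi$-pulse controllers with ideal readout, Eq.~(\ref{eq:sandwich}) holds with $\theta=1$.
\end{theorem}

The rotation uses the familiar fact that two opposite equatorial states lose their contrast at rate $1/T_2$ instead of $1/T_1$. At the deadline $k\tau$ with $k\ge2$, the theorem gives
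\begin{equation}\label{eq:factorial}
\eps^*_{kD}\simeq\frac\theta2\binom{D+k-1}{k}\Bigl(\frac rD\Bigr)^k+Pr .
\end{equation}
For $k=1$ the term $Pr$ is absent. The relative error is $O(r+P)$ at fixed $k$, uniformly in $D$. For large $D$ and $T_2=2T_1$ the first term tends to $r^k/(4\,k!)$, whereas $k$ ordinary rounds give $r^k/2$ to leading order. The decay error can therefore be reduced by a factor $2\,k!$, and no general controller does better. The thermal contribution $Pr$ cannot be removed.

\section{Conclusions and discussion}

We have determined how well a qubit can be initialized through a feedback loop of given latency. One clipped accumulator attains the optimal rate to leading order, and its noiseless version is exactly optimal among $\pi$-pulse controllers. Sequential protocols lose because readout time and latency add, and no amount of data processing recovers this loss.

Pipelining helps only if at least two readouts, including resonator ring-down and room for a pulse, fit into the latency. This was not the case in Ref.~\cite{Cao}, where the resonator depletion time exceeded the latency. The equatorial rotation helps only during the part of a slot in which the readout is off, unless a transverse component is measured directly~\cite{Vool}. Once the thermal contribution dominates, the remaining gain is a shorter reset time.

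Our model omits pulse errors, leakage and measurement-induced transitions, the last of which become more important with more frequent readout. The size of the gain on a real device must therefore be measured. The bounds do not apply to unconditional reset through a lossy mode~\cite{Magnard}. Since syndrome extraction is also repeated while earlier results are still being processed, an extension to error correction would be a natural next step.

\appendix

\section{Error of the pipelined controller}\label{app:upper}

Let $u_n=+1$ or $-1$ if the number of pulses in slots $0,\dots,n$ is even or odd, and let $y_n=u_nz_n$. Pulses leave $y$ unchanged, so $y_{n+1}\ne y_n$ exactly when a jump occurs in slot $n$. Moreover, $\eps_N=\Prob[y_N\ne u_N]$.

Let $f_\pm^{(d)}$ be the joint density of $d$ samples for the fixed state $\pm1$. Their log-ratio is the sum of the samples. Splitting the integral where this sum equals $L$ gives
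\begin{equation}\label{eq:Kint}
K_d(q)=\int\min\bigl\{qf_+^{(d)},f_-^{(d)}\bigr\},\qquad K_d(1)=2E_d .
\end{equation}
From $\min\{x,y\}\le x^sy^{1-s}$ and a Gaussian integral,
\begin{equation}\label{eq:chernoff}
K_d(q)\le q^se^{-4cs(1-s)d},\qquad 0\le s\le1,\ d\ge0 .
\end{equation}

\subsection{Proof of the recursion}

Let $A_n$ be the value of $A$ after step 2. It is nonzero almost surely. The product $u\sgn A$ is unchanged by steps 1 and 3, and changes in step 2 exactly when a trigger is issued. Hence $u_{n+D}=u_n\sgn A_n$. With $X_n=z_nA_n$, we have $u_{n+D}=y_n$ whenever $X_n>0$. An error at $N$ therefore requires $X_{N-D}\le0$ or a jump in one of the slots $N-D,\dots,N-1$. A jump in slot $j$ has probability at most $\eps_j\qd+\qu$.

Let $X_j'$ be the product of the clipped accumulator and the qubit state at the end of slot $j$. A pulse negates both factors, so $X_{j+1}=X_j'+W_{j+1}$ with $W_i=z_iI_i$. Each $W_i$ is normal with mean $4c$ and variance $8c$, independently of everything before readout $i$. We have $X_j'\ge X_j$ unless one of four events occurs in slot $j$:
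\begin{center}
\begin{tabular}{lll}
\hline
event & probability & result\\
\hline
decay & $\eps_j\qd$ & $X_j'\ge-\Ld$\\
no jump, in $\e$, $A_j<-\Ld$\ \ & $\le\eps_j$ & $X_j'=\Ld$\\
excitation & $\le\qu$ & $X_j'\ge-\Lu$\\
no jump, in $\g$, $A_j>\Lu$ & $\le1$ & $X_j'=\Lu$\\
\hline
\end{tabular}
\end{center}
If none occurs before slot $n$, then $X_n\ge W_0+\dots+W_n$. If the last one occurs in slot $j$, then $X_n\ge X_j'+W_{j+1}+\dots+W_n$. The occurrence of a given event in slot $j$ is independent of these later $W_i$. A union bound over $j$ and the four events, together with Eq.~(\ref{eq:K}), gives
\begin{multline}
\Prob[X_n\le0]\le E_{n+1}\\
+\sum_{j<n}\bigl[\eps_jK_{n-j}(\qd)+K_{n-j}(\qu)\bigr].
\end{multline}
Equation~(\ref{eq:chernoff}) with $s=1$ and $s=1/2$ yields
\begin{equation}
\sum_{d\ge1}K_d(\qu)\le\int_0^\infty\!\min\{\qu,\sqrt{\qu}\,e^{-cx}\}\,dx
=\qu\frac{\Lu+2}{2c}.
\end{equation}
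Setting $n=N-D$ and adding the $D$ jump probabilities proves Eq.~(\ref{eq:rec}).

\subsection{Proof of Theorem~\ref{th:rate}(a)}

Let $\lambda'=\lambda-\ln(4D)/D$. We may assume $\lambda'\ge0$, as the claim is otherwise trivial. Choose $s=1-\rho$. Then $4cs(1-s)=\lambda$ and $s\Ld\ge\lambda D$, so that $\qd^se^{\lambda'D}\le1/(4D)$. By Eq.~(\ref{eq:chernoff}),
\begin{equation}\label{eq:half}
\sum_{l\ge1}K_{l-D}(\qd)e^{\lambda'l}
\le\frac1{4D}\Bigl[D+\sum_{d\ge1}(4D)^{-d/D}\Bigr]\le\frac12 ,
\end{equation}
because the last sum is at most $D/\ln4D\le D$. The same bound holds without the factor $e^{\lambda'l}$.

Let $B_n=e^{-\lambda'(n-D+1)}$. For $n<D$ we have $\eps_n\le1\le B_n$. Suppose that $\eps_j\le B_j+2\efl$ for all $j<N$. Since $\lambda'\le c$, we have $E_{N-D+1}\le B_N/2$. Equations~(\ref{eq:rec}) and~(\ref{eq:half}) then give $\eps_N\le B_N/2+\efl+B_N/2+\efl$, which completes the induction.

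\section{Lower bounds for noisy readout}\label{app:lower}

It suffices to treat deterministic controllers, because our bounds are uniform and a randomized controller is a mixture of deterministic ones. We use the corrected samples $u_iI_i$. They carry the same information as the $I_i$ and have density $f^{(1)}_{y_i}$. Let $\alpha_n(y,R)$ be the joint density of $y_n=y$ and the record $R$ of samples before slot $n$, and put
\begin{equation}
M_n=\int\min_{y=\pm1}\alpha_n(y,R)\,dR .
\end{equation}
Then $M_0=1/2$. Also $\eps_N\ge M_N$, because $u_N$ is a function of the record.

To bound $M_{n+l}$, we fix $R$ and keep only two histories of the next $l$ slots that end in opposite values of $y$. Each starts with weight at least $\min_y\alpha_n(y,R)$. Samples on which the two histories agree integrate to one, and the others give the integral~(\ref{eq:Kint}). We also use the standard tail bound
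\begin{equation}\label{eq:mills}
-\ln\Phi\bigl(-\sqrt{2G}\bigr)\le G+\ln\bigl[\sqrt{2\pi}\,(1+\sqrt{2G})\bigr].
\end{equation}
It applies to $E_d$ with $G=cd$. Through the second term of Eq.~(\ref{eq:K}), it also bounds $-\ln K_d(\qd)$ with
\begin{equation}
G=G(d)\equiv\frac{(4cd+\Ld)^2}{16cd}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:rate}(b)}

The two histories without any refresh give
\begin{equation}\label{eq:M1}
M_{n+l}\ge(1-a)^l\,2E_l\,M_n .
\end{equation}
With $n=0$ and $l=N$, the rate is at most $c+\Gamma\Delta$. This settles the case $\rho=1/2$.

For $\rho<1/2$ we use the latency. The parity $u=u_{n+D-1}$ is already determined by $R$. Let both histories start from $y_n=-u$. The first has no refresh. The second has a single refresh, to $\g$, in slot $n+D-1$, after which $y=u$. They differ in the last $d$ of $l=D+d$ readouts, so
\begin{equation}\label{eq:M2}
M_{n+l}\ge(1-a)^lK_d(\qd)\,M_n .
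\end{equation}

For $d_*=\rho D/(1-2\rho)$, substitution of $\Ld=4cD\rho$ gives $G(d_*)=\lambda(D+d_*)$. Take $d=\lceil d_*\rceil$. Since $G'\le c$, we have $G(d)\le\lambda l+c\le c(l+1)$. Equation~(\ref{eq:mills}) then gives $-\ln K_d(\qd)\le\lambda l+O(\ln4l)$. We iterate Eq.~(\ref{eq:M2}) and cover the fewer than $l$ remaining slots by Eq.~(\ref{eq:M1}), at a cost that is bounded in $N$. The rate is at most $\lambda+\Gamma\Delta+O(\ln(4l)/l)$, and $l\ge D$ proves the claim.

\subsection{Proof of Theorem~\ref{th:seq}}

The record now contains only the readouts that are performed. Every slot, including idle slots after the last round, contributes a factor $1-a$ to $M$, which we suppress. Let $u$ be the constant parity during a given round. There are three bounds.

(i) Any stretch of slots containing $n$ readouts multiplies $M$ by at least $2E_n$, as in Eq.~(\ref{eq:M1}).

(ii) A round multiplies $M$ by at least $\min\{1,D\qd\}\ge\qd$. To see this, start from $y=-u$. Compare no refresh with a single refresh to $\g$ in any of the $D$ relaxation intervals after the last readout. No sample of the round distinguishes these alternatives.

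(iii) Two consecutive rounds, the second with $n$ readouts, multiply $M$ by at least $K_n(\qd)$. For this, place the refresh directly after the last readout of the first round.

By (i), (ii) and Eq.~(\ref{eq:mills}), a round of length $l=n+D-1$ increases $-\ln M$ by at most $\min\{\Ld,cn\}+O(\ln4l)$. Since
\begin{equation}
\min\{\Ld,cn\}\Bigl(\frac D{\Ld}+\frac1c\Bigr)\le D+n=l+1,
\end{equation}
summing over the rounds proves Eq.~(\ref{eq:seq}).

For equal rounds and $\rho=1/3$, put $v=4cn/\Ld$, so that $l+1=D(1+v/3)$. Up to $O(\delta)$, and in units of $\Ld/D=4c/3$, the bounds (i), (ii) and (iii) limit the rate to
\begin{equation}
\frac{v/4}{1+v/3},\qquad\frac1{1+v/3},\qquad\frac{(1+v)^2/(8v)}{1+v/3},
\end{equation}
respectively. We use the first, which increases, for $v\le v_1=1+\sqrt2$. We use the second, which decreases, for $v\ge v_2=3+2\sqrt2$. In between we use the third. It is a convex function divided by a positive linear one, so its maximum lies at an endpoint, where it equals the adjacent bound. The values at $v_1$ and $v_2$ are $0.334\ldots$ and $3/(6+2\sqrt2)=0.339\ldots$. Multiplying the larger by $4c/3$ gives $2c/(3+\sqrt2)$.

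\section{Evaluation of the example}\label{app:example}

The parameters give $\efl<7.4\times10^{-5}$. From tabulated values of $\Phi$, we have $E_2\approx2.34\times10^{-3}$, $E_1+\dots+E_4<0.0254$ and $E_5<4\times10^{-6}$. The kernels $K_1,\dots,K_4$ at $q=\qd$ are approximately $4.9\times10^{-4}$, $8.0\times10^{-5}$, $1.1\times10^{-5}$ and $1.4\times10^{-6}$, with sum below $5.9\times10^{-4}$.

Free relaxation gives $\eps_j\le1/2$ for $j<4$. Equation~(\ref{eq:rec}) then gives $\eps_j\le E_{j-3}+2.4\times10^{-3}$ successively for $j=4,\dots,7$. These four errors sum to less than $0.035$, so
\begin{equation}
\eps_8<(0.04+0.74+2.95+0.35)\times10^{-4}<4.1\times10^{-4}.
\end{equation}

At most two sequential rounds fit into eight slots. If there are two, each has one readout, and (i) gives $\eps_8\ge(1-a)^8E_2>2.3\times10^{-3}$. Otherwise (ii) gives $\eps_8\ge\frac12(1-a)^8\,4\qd>1.9\times10^{-3}$.

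\section{Exact optimality}\label{app:exact}

Here we prove Theorem~\ref{th:exact}. A deterministic controller with ideal readout chooses $u_n$ as a function of $y_0,\dots,y_{n-D}$, and
\begin{equation}\label{eq:drift}
\Ex[y_{n+1}\mid y_0,\dots,y_n]=(1-a)y_n+am\,u_n .
\end{equation}
The goal is to maximize $\Ex[u_Ny_N]=1-2\eps_N$. The rule~(\ref{eq:xor}) sets $u_n=+1$ for $n<D$ and $u_n=y_{n-D}$ afterwards. Under this rule $y$ is a delayed two-state process of the kind studied in Ref.~\cite{Tsimring}.

Let $n\ge D$ and $n-D\le i\le n$. With probability at least $e^{-r}$ there is no refresh between $n-D$ and $i$. Otherwise $y_i$ has a conditional mean of modulus at most $m$. For any controller, therefore,
\begin{equation}
\Ex[y_{n-D}\,y_i\mid y_0,\dots,y_{n-D}]\ge e^{-r}-m(1-e^{-r})\ge0 .
\end{equation}
The difference $u_n-y_{n-D}$ is determined by $y_0,\dots,y_{n-D}$ and equals $0$ or $-2y_{n-D}$. It follows that
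\begin{equation}\label{eq:dev}
\Ex[(u_n-y_{n-D})\,y_i]\le0 .
\end{equation}

We define functions $V_n$ of $y_{n-D},\dots,y_n$ backwards from $V_N=y_Ny_{N-D}$. To obtain $V_n$ from $V_{n+1}$, replace $y_{n+1}$ by $(1-a)y_n+am\,y_{n-D}$ and use $y_n^2=1$. By induction, each $V_n$ is a constant plus a sum of products $y_iy_j$, $i<j$, with nonnegative coefficients. Let $h_i\ge0$ be the coefficient of $y_iy_{n+1}$ in $V_{n+1}$. Equations~(\ref{eq:drift}) and~(\ref{eq:dev}) give
\begin{equation}
\Ex[V_{n+1}-V_n]=am\sum_ih_i\,\Ex[(u_n-y_{n-D})y_i]\le0 .
\end{equation}
Equation~(\ref{eq:dev}) also gives $\Ex[u_Ny_N]\le\Ex[V_N]$. Hence $\Ex[u_Ny_N]\le\Ex[V_D]$, with equality for the rule~(\ref{eq:xor}).

Finally, $\Ex[V_D]$ depends only on the constants $u_0,\dots,u_{D-1}$. By Eq.~(\ref{eq:drift}) and $\Ex[y_0]=0$, every $\Ex[y_iy_j]$ with $i<j\le D$ is a polynomial in these constants with nonnegative coefficients. Setting all of them to $+1$ is therefore optimal.

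\section{Bounds for general controllers}\label{app:quantum}

\subsection{Upper bound}

Under the rule~(\ref{eq:xor}), an error at $n\ge D$ requires a jump in one of the preceding $D$ slots. Without rotations, a jump in slot $j$ has probability $a(P+m\eps_j)\le(r/D)(P+\eps_j)$. For $j<D$ we have $\eps_j\le1/2$, so this probability is at most $r/(2D)$. If the qubit is instead rotated to the equator after the readout and back at the end of the slot, the probability is $(1-e^{-\Delta/T_2})/2\le(T_1/T_2)\,r/(2D)$. Induction with Eq.~(\ref{eq:S}) gives $\eps_n\le S_n(r/D)$.

\subsection{Pure-state trajectories}

For the lower bound we represent the qubit by a random unit Bloch vector $\mathbf n=(x,y,z)$, using Di\'osi's orthogonal jumps~\cite{Diosi}. It starts at either pole with equal probability. Each operation of the controller is resolved into Kraus operators. If $T_2<T_1$, we represent the dephasing in excess of $\Gamma$ by random $\pi$ rotations about the $z$ axis. The remaining Bloch equation has the velocity field
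\begin{equation}
\mathbf v=\Gamma\,(-\theta x,\,-\theta y,\,m-z).
\end{equation}

Let $\mathbf n$ \emph{flip} to $-\mathbf n$ at the rate
\begin{equation}
w=-\tfrac12\,\mathbf n\cdot\mathbf v=\tfrac\Gamma2\bigl[\theta(1-z^2)+z^2-mz\bigr],
\end{equation}
and otherwise move with the tangential velocity $\mathbf v+2w\mathbf n$. The mean velocity is $\mathbf v$, which is affine in $\mathbf n$, so the average obeys the Bloch equation. From $1/2\le\theta\le1$ we obtain $w\le\Gamma$ and
\begin{align}
w&\ge\Gamma\bigl[P(1-P)+(m-z)^2/4\bigr],\label{eq:w1}\\
w&\ge\Gamma(\theta-mz)/2.\label{eq:w2}
\end{align}

We need one further fact. Unital maps do not lengthen a Bloch vector, and relaxation lengthens it at a rate of at most $\Gamma$. Under any predetermined operations, a maximally mixed qubit therefore acquires a mean Bloch vector of length at most $\Gamma t$ in a time $t$.

\subsection{Flips that cannot be corrected in time}

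Fix $n\ge D$ and $t\in[n\Delta,(n+1)\Delta)$. Let $\mathcal N$ count the flips in the window $((n-D)\Delta,t]$. Its length is at most $\ell/\Gamma$, where $\ell=2r$. The assumption $\kappa>0$ ensures $\ell<1/2$ and $2\ell<m$. Since $w\le\Gamma$, each further flip has conditional probability at most $\ell$, and so
\begin{equation}\label{eq:count}
\Prob[\mathcal N\ge1]\ge(1-\ell)\,\Ex[\mathcal N].
\end{equation}

Condition on the whole history up to a time $s$ in the window. Because of the latency, all operations between $s$ and $t$ are then fixed. The conditional mean of $z_t$ is thus an affine function of $\mathbf n_s$, and its value at $\mathbf n_s=0$ has modulus at most $\ell$. Let $Z_s$ and $Z_s'$ be its values at $\mathbf n_s$ and $-\mathbf n_s$. Then $Z_s+Z_s'\le2\ell$. Let $Z_s^0$ be the mean of $z_t$ conditioned in addition on no flip in $[s,t]$. That event has probability at least $1-\ell$, so $|Z_s^0-Z_s|\le2\ell$ and
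\begin{equation}\label{eq:twin}
Z_s'+Z_s^0\le4\ell .
\end{equation}

Let $\chi_s$ indicate that the window contains no flip before $s$, and let $f\ge0$ be convex on $[-1,1]$. Decomposing according to the first flip and applying Jensen's inequality gives
\begin{equation}
\Ex[f(z_t);\mathcal N\ge1]\ge\Ex\int\chi_sw_s\,f(Z_s')\,ds ,
\end{equation}
where the integral runs over the window. For every $s$, Jensen's inequality also gives $\Ex[f(z_t);\mathcal N=0]\ge(1-\ell)\Ex[\chi_sf(Z_s^0)]$. We insert $w_s/\Gamma\le1$ and average over $s$ to find
\begin{equation}
\Ex[f(z_t);\mathcal N=0]\ge\frac{1-\ell}{\ell}\,\Ex\int\chi_sw_s\,f(Z_s^0)\,ds .
\end{equation}
Since $\Ex\int\chi_sw_s\,ds=\Prob[\mathcal N\ge1]$, adding the two bounds and using Eq.~(\ref{eq:count}) yields
\begin{equation}
\Ex f(z_t)\ge(1-\ell)\,\Ex[\mathcal N]\,\min\Bigl\{f(Z')+\frac{1-\ell}{\ell}f(Z^0)\Bigr\}.
\end{equation}
The minimum is over $Z',Z^0\in[-1,1]$ subject to Eq.~(\ref{eq:twin}).

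For $f=(1-z)/2$ the minimum is at least $1-2\ell$, because $(1-\ell)/\ell\ge1$. For $f=(m-z)^2/4$ it is at least $(1-\ell)(m-2\ell)^2$, by the Cauchy--Schwarz inequality $X^2+\frac{1-\ell}{\ell}Y^2\ge(1-\ell)(X+Y)^2$. Both $(1-\ell)(1-2\ell)$ and $(1-\ell)^2(m-2\ell)^2$ are at least $\kappa$. Therefore
\begin{equation}\label{eq:moments}
\Ex\,\frac{1-z_t}2\ge\kappa\,\Ex[\mathcal N],\qquad
\Ex\,\frac{(m-z_t)^2}4\ge\kappa\,\Ex[\mathcal N].
\end{equation}

\subsection{Proof of the lower bound}

Let $F_j=\int_{j\Delta}^{(j+1)\Delta}\Ex[w_t]\,dt$ be the mean number of flips in slot $j$, and let $H_n=\sum_{j=n-D}^{n-1}F_j$. Then $\Ex[\mathcal N]\ge H_n$. Before time $\tau$ no outcome is available, so $|\Ex z_t|\le r$. Equation~(\ref{eq:w2}) gives
\begin{equation}
F_j\ge\frac r{2D}(\theta-r)\ge\frac{\kappa r}D\,\frac\theta2,\qquad j<D .
\end{equation}
For $j\ge D$, Eqs.~(\ref{eq:w1}) and~(\ref{eq:moments}) give $F_j\ge(\kappa r/D)(P+H_j)$. By induction $H_n\ge S_n(\kappa r/D)$. Equation~(\ref{eq:moments}) at $t=N\Delta$ gives $\eps_N\ge\kappa H_N$, which proves Eq.~(\ref{eq:sandwich}).

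The error of a $\pi$-pulse controller does not depend on $T_2$. We may therefore apply the bound with $T_2=T_1$, which proves the last statement of Theorem~\ref{th:quantum}.

\subsection{Leading order}

Expanding Eq.~(\ref{eq:S}) writes $S_{kD}(\gamma)$ as a sum over descending chains of indices that start at $kD$ and take steps of size $1,\dots,D$. A chain of $l$ steps has weight $\gamma^l\theta/2$ if its last index is the first one below $D$. It has weight $\gamma^lP$ if it stays at or above $D$.

Chains of the first type need at least $k$ steps. Those with exactly $k$ steps, of sizes $D-i_1,\dots,D-i_k$, are the ones with $i_1+\dots+i_k\le D-1$. Their number is $\binom{D+k-1}{k}\ge D^k/k!$. One-step chains of the second type contribute $PD\gamma$ if $k\ge2$, and that type is absent if $k=1$. There are at most $D^l$ chains of length $l$, so for $\gamma\le r/D$ the longer chains change each contribution by a relative amount $O(r)$ at fixed $k$. Together with $\kappa=1-O(r+P)$, this proves Eq.~(\ref{eq:factorial}).

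\end{document}
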